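\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{ques}[theo]{Question}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}\mathbf{P}}
\newcommand{\HP}{\mathbb{H}\mathbf{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title[Rational ellipticity and symmetry rank five]{Rationally elliptic manifolds of positive curvature and symmetry rank five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

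\begin{abstract}
Let $M$ be a closed, simply-connected, rationally elliptic manifold of positive sectional curvature. We show that if a five-dimensional torus acts effectively and isometrically on $M$ with a fixed point, then $M$ is rationally a sphere or a complex or quaternionic projective space. This covers symmetry rank five in even dimensions, which is optimal, and symmetry rank six in odd dimensions. The Halperin conjecture and the fibration form of the Wilhelm conjecture follow for these manifolds. Without assuming ellipticity, we prove the sharp bound $\chi(M^n)\leq n/2+1$ under symmetry rank $\log_2 n+2$.
\end{abstract}\maketitle

\section*{Introduction}

A simply-connected closed manifold is \emph{rationally elliptic} if its total rational homotopy has finite dimension. A conjecture of Bott predicts this property for manifolds of positive sectional curvature. The examples suggest much more, since those known above dimension $24$ are all rational spheres or projective spaces. Following Grove's symmetry program, one may ask how large the \emph{symmetry rank}, the rank of the isometry group, must be to force this conclusion.

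Amann and Kennard \cite{AK15} studied rationally elliptic positively curved $n$-manifolds from this point of view. Under symmetry rank $2\log_2n+n/(2k)$ they proved $\chi\leq 2^{k-2}(n/k+1)$ and, if $\chi>0$, that the cohomology algebra has at most $k$ generators. They deduced the Halperin conjecture for symmetry rank above $2\log_2n+n/8$. Under logarithmic symmetry they obtained the Hopf conjecture $\chi>0$ and, for rational hermitian symmetric spaces, a conjecture of Wilhelm on the dimension of fibers. Recent preprints give rationally elliptic counterexamples to the last two conjectures in the absence of a symmetry assumption \cite{GFL26,CGS26,LP26}.

The bounds on the rank have since become independent of $n$. Kennard, Wiemeler and Wilking \cite{KWW21} proved the Hopf conjecture for rank five. They also showed that an even-dimensional example with vanishing odd Betti numbers and rank seven is rationally a sphere or a projective space. Nienhaus \cite{Nie22} lowered these ranks to four and six, and Nienhaus and Wulle \cite{NW26} proved the Hopf conjecture for rank three. In odd dimensions, \cite{KWW21} recognizes a rational sphere from rank eight, provided that the odd Betti numbers vanish up to the middle degree. From ellipticity and rank six they obtain only the value of the homotopy Euler characteristic. Our main result is the following.

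\begin{main}\label{A}
Let $M^n$ be a simply-connected rationally elliptic manifold of positive curvature. Suppose that a five-dimensional torus acts effectively and isometrically on $M$ with a fixed point. Then $M$ has the rational homotopy type of $\s^n$, $\CP^{n/2}$ or $\HP^{n/4}$.

In particular, this conclusion holds if $n$ is even and the symmetry rank is at least five, or if $n$ is odd and the symmetry rank is at least six.
\end{main}

The number five is optimal: the Cayley plane and the Wallach manifold $\mathbf F_4/\mathbf{Spin}(8)$ carry isometric actions of $T^4$ with fixed points. In odd dimensions the Berger space $B^{13}$ has symmetry rank four and is not a rational sphere. We do not settle the one remaining case, that of odd dimension and a $T^5$-action without fixed points; see Section~\ref{sec:rest}.

\begin{maincor}\label{B}
Let $M^n$ be as in Theorem~\ref{A}.
\begin{enumerate}
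\item Every non-trivial fibration $F\to M\to B$ of simply-connected closed manifolds satisfies $\dim B>\dim F$.
\item If $n$ is even, then $M$ satisfies the Halperin conjecture, and $\chi(M)$ equals $2$, $n/4+1$ or $n/2+1$.
\end{enumerate}
\end{maincor}

Call a manifold \emph{standard} if it has the rational cohomology ring of a point, a sphere, or a complex or quaternionic projective space. Nienhaus and Wulle show that a fixed-point component of an isometric $T^3$-action is either standard or a rational $\s^2\times\HP^m$. They ask whether the second case occurs. It is what prevents a direct application of the recognition theorem of \cite{Nie22} in rank five. We exclude it whenever the action extends to $T^5$.

\begin{main}\label{C}
Let $T^5$ act effectively and isometrically on an oriented positively curved manifold $M$. Then every fixed-point component of every three-dimensional subtorus is standard. If moreover $\dim M$ is even and $H^\odd(M)=0$, then $M$ is standard.
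\end{main}

The odd-dimensional part of Theorem~\ref{A} rests on a recognition theorem that involves no curvature and no assumption on Betti numbers.

\begin{main}\label{D}
Let a torus $T$ act smoothly on a simply-connected rationally elliptic manifold $M$ with a fixed point $p$. Suppose that for every subtorus $K$ of codimension at most two, the component of $M^K$ through $p$ is an odd-dimensional rational cohomology sphere. Then $M$ is a rational sphere.
\end{main}

Finally, for the upper bound on the Euler characteristic, logarithmic symmetry makes ellipticity unnecessary.

\begin{main}\label{E}
Let $M^n$ be a simply-connected positively curved manifold of even dimension with symmetry rank at least $\log_2n+2$. Then $2\leq\chi(M)\leq n/2+1$.
\end{main}

Both bounds are attained. Compare the upper bound of order $n^{O(\log n)}$ proved in \cite{AK14} under symmetry rank $\log_{4/3}n$.

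\medskip
\textbf{Throughout, manifolds are closed and connected, cohomology has rational coefficients, and curvature means sectional curvature.}

\medskip
\noindent\textbf{Structure of the article.} Section~\ref{sec:prel} collects the results that we quote, among them three theorems from the preprints \cite{Nie22,NW26}. Theorems~\ref{C} and~\ref{D} are proved in Sections~\ref{sec:C} and~\ref{sec:D}. In Section~\ref{sec:A} we deduce Theorem~\ref{A} and Corollary~\ref{B}, and in Section~\ref{sec:E} we prove Theorem~\ref{E}. Section~\ref{sec:rest} discusses the remaining odd-dimensional case.

\section{Preliminaries}\label{sec:prel}

An isometric torus action on a positively curved manifold has a fixed point in even dimensions. In odd dimensions, some subtorus of codimension one has a fixed point. These facts are due to Berger and Sugahara; see \cite[Section~1]{KWW21}. Fixed-point components of subtori are totally geodesic and have even codimension, and they are orientable if the ambient manifold is.

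\begin{theo}[Frankel \cite{Fra61}, Wilking {\cite[Theorem~2.1]{Wil03}}]\label{conn}
Let $N_1,N_2$ be totally geodesic submanifolds of a positively curved manifold $M^n$, of dimensions $n_1\leq n_2$.
\begin{enumerate}
\item The inclusion $N_i\to M$ is $(2n_i-n+1)$-connected.
\item If $n_1+n_2\geq n$, then $N_1\cap N_2\neq\emptyset$ and the inclusion $N_1\cap N_2\to N_1$ is $(n_1+n_2-n)$-connected.
\end{enumerate}
\end{theo}

Call a manifold \emph{split} if it has the rational cohomology ring of $\s^2\times\HP^m$ for some $m\geq1$. Split manifolds have even dimension.

\begin{theo}\label{fix}
Let $F$ be a fixed-point component of an effective isometric action of $T^d$ on an oriented positively curved manifold.
\begin{enumerate}
\item If $d\geq4$, then $F$ is standard \cite[Theorem~A]{Nie22}.
\item If $d=3$, then $F$ is standard or split \cite[Theorem~B]{NW26}. The same holds if $d=2$ and the weights at $F$ lie on two lines \cite[Theorem~E]{NW26}.
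\end{enumerate}
\end{theo}

The following recognition theorem refines one from \cite{KWW21}.

\begin{theo}[{Nienhaus \cite[Theorem~C]{Nie22}}]\label{rec}
Let $T^d$, $d\geq5$, act smoothly and effectively on an oriented even-dimensional manifold $M$ with $H^\odd(M)=0$. If all fixed-point components of all subtori of codimension two are standard, then $M$ is standard.
\end{theo}

We now fix notation for a smooth action of a torus $T$ on a manifold $X$. Put $R=H^*(BT)$. Then $R^2$ is the space of rational linear forms on the Lie algebra of $T$, and $R^4$ is the space of rational quadratic forms. For a subspace $U\subseteq R^2$, let $T_U$ be the subtorus whose Lie algebra is annihilated by $U$ and has codimension $\dim U$.

For $p\in X^T$, let $X_p(U)$ be the component of $X^{T_U}$ through $p$. Its tangent space at $p$ is the sum of the weight spaces with weight in $U$. We write $X_p(\alpha,\beta)$ for $X_p(\spn{\alpha,\beta})$, and so on. For $u\in H^*_T(X)$, let $u_p\in R$ be the restriction of $u$ to $p$.

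Two fixed points $p,q$ in different components of $X^T$ are \emph{joined in the direction} $\gamma\in R^2\setminus\{0\}$ if $q\in X_p(\gamma)$. In that case $\gamma$ is proportional to a weight of $X$ at $p$.

The localization theorem \cite[Chapter~3]{AP93} says that for a prime ideal $\fp\subset R$ and $U=\fp\cap R^2$, the restriction $H_T^*(X)_\fp\to H_T^*(X^{T_U})_\fp$ is an isomorphism. The next two lemmas are routine consequences, in the tradition of Chang and Skjelbred \cite{CS74}.

\begin{lemma}\label{values}
Let $p,q\in X^T$ and let $\fp\subset R$ be prime. Then $q\in X_p(\fp\cap R^2)$ if and only if $u_p-u_q\in\fp$ for all $u\in H_T^*(X)$.

In particular, suppose that $p,q$ lie in different components of $X^T$. If an irreducible polynomial $\pi$ divides all $u_p-u_q$, then $\pi$ is linear and $p,q$ are joined in the direction $\pi$.
\end{lemma}

\begin{proof}
Put $U=\fp\cap R^2$. If $q\in X_p(U)$, then $u_p$ and $u_q$ have the same image in $H^*(BT_U)=R/(U)$. Otherwise localization provides a class $u$ with $u_p\notin\fp$ and $u_q=0$. For the last statement take $\fp=(\pi)$.
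\end{proof}

\begin{lemma}\label{standard}
Let $X$ be standard and of positive even dimension.
\begin{enumerate}
\item Any two fixed points in different components of $X^T$ are joined.
\item If $F$ is a standard component of $X^T$, then
\[2(\chi(X)-\chi(F))\leq\dim X-\dim F.\]
\end{enumerate}
\end{lemma}

\begin{proof}
The $R$-algebra $H_T^*(X)$ is generated by one class $x$, of degree $d\geq2$ say. If $p,q$ lie in different components, then $x_p\neq x_q$ by Lemma~\ref{values} with $\fp=0$. Any irreducible factor of $x_p-x_q$ divides all $u_p-u_q$, which gives (1).

By localization, the restriction of $x$ generates $H^*(F)\otimes\operatorname{Frac}R$, and $\chi(F)\leq\chi(X)$. So $F$ is a point or its cohomology generator has degree at most $d$. Thus $\dim F\leq d(\chi(F)-1)$, while $\dim X=d(\chi(X)-1)$. This gives (2).
\end{proof}

We also need localization for rational homotopy. Let $A=(R\otimes\Lambda V,D)$ be the relative minimal Sullivan model of the Borel fibration $X_T\to BT$; see \cite{FHT01}. A fixed point $p$ gives a retraction $A\to R$. After subtracting elements of $R$ from the generators, its kernel is the ideal $I$ generated by $V$. So $D$ induces an $R$-linear differential $D_1$ on $I/I^2=R\otimes V$. By minimality, the matrix of $D_1$ has entries in $R^+$. Put
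\[\Pi(X,p)=H(R\otimes V,D_1).\]
If $X$ is an odd-dimensional rational cohomology sphere, then $\Pi(X,p)$ is free on one generator of odd degree.

\begin{theo}[Allday \cite{All78}; see {\cite[Section~3.3]{AP93}}]\label{allday}
Let $X$ be simply-connected, $p\in X^T$, and $\fp\subset R$ a homogeneous prime ideal. Put $U=\fp\cap R^2$. Then there is a parity-preserving isomorphism
\[\Pi(X,p)_\fp\cong\Pi(X_p(U),p)_\fp.\]
\end{theo}

Here is the reason. Invert the linear forms outside $U$. The morphism from $A$ to the model for $X_p(U)$ then induces the projection of the localized $H_T^*(X^{T_U})$ onto one factor. Let $e$ be a cocycle representing the corresponding idempotent. Adjoin generators $v,w$ with $Dw=0$ and $Dv=(1+w)e-1$. This inverts $e$, so the morphism extends to a quasi-isomorphism, and it changes $I/I^2$ only by an acyclic complex. In characteristic zero, a quasi-isomorphism of semifree augmented algebras induces one on indecomposables \cite{Hin97}.

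\section{Proof of Theorem~\ref{C}}\label{sec:C}

Let $T=T^5$ act on $M$ as in the theorem. By Theorem~\ref{fix} we may assume that $\dim M$ is even. The same theorem shows that $M_p(U)$ is standard if $\dim U\leq1$, and standard or split if $\dim U=2$. We repeatedly use the following observation:
\begin{equation}\label{sq}
\begin{gathered}
\text{a standard manifold with a non-zero class of degree two}\\
\text{and square zero is a two-sphere.}
\end{gathered}
\end{equation}

We begin by describing the action on a split component.

\begin{lemma}\label{split}
Let $Y=M_p(U)$ be split, where $\dim U=2$. Then there are $c\in H_T^2(Y)\setminus R^2$ and $\lambda\in R^2$ with $c^2=\lambda^2$. Every such pair has the following properties.
\begin{enumerate}
\item We have $0\neq\lambda\in U$, and all $q\in Y^T$ are isolated fixed points. Each $M_q(\lambda)$ is a two-sphere, and $c$ takes the values $\lambda$ and $-\lambda$ at its two fixed points.
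\item Let $z\in H^4_T(Y)$, and let $q\neq q'$ be fixed points with $c_q=c_{q'}$. If $z$ maps to zero in $H^4(Y)$, then $z_q=z_{q'}$. Otherwise $z_q-z_{q'}$ is a product of two elements of $U\setminus\spn\lambda$, and $q,q'$ are joined in the direction of either factor.
\item In the second case of (2), there is $s\in Y^T$ with $c_s=c_q$ such that one of the quadratic forms $z_q-z_s$ and $z_{q'}-z_s$ has rank two.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift generators of $H^2(Y)$ and $H^4(Y)$ to equivariant classes $c$ and $y$. The monomials $c^iy^j$ with $i\leq1$ and $j\leq m$ form an $R$-basis of $H_T^*(Y)$. Since $c^2$ maps to zero in $H^4(Y)$, it lies in $R^2c+R^4$. Completing the square, we arrange $c^2\in R^4$. Then $c^2=\lambda^2$ for $\lambda=c_p$.

(1) Let $L\subseteq R^2$ be a subspace of dimension at most one containing $\lambda$. In $H^*_{T_L}(Y)$ we have $c^2=0$, and multiplication by $c$ has kernel equal to its image. By localization, the same holds in $H^*(E)\otimes\operatorname{Frac}H^*(BT_L)$ for $E=Y_q(L)=M_q(U\cap L)$. So $c$ restricts to a non-zero class of $H^2(E)$ with square zero. By \eqref{sq}, $E$ is a two-sphere.

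As $Y$ is not standard, it has a non-zero weight $\mu$ at $q$. If $\lambda$ were zero, then $Y_q(0)\subsetneq Y_q(\mu)$ would both be two-spheres. Hence $\lambda\neq0$.

Now take $L=\spn\lambda$. If $T$ fixed $E$ pointwise, then $c|_E=\pm\lambda+c_0$ with $0\neq c_0\in H^2(E)$, contradicting $c^2=\lambda^2$. So $\lambda\in U$, and $E=M_q(\lambda)$ has two isolated fixed points. The class $c$ generates $H_T^*(E)$, so it separates them by Lemma~\ref{values}.

(2) In the first case $z\in R^2c+R^4$. In the second case $c$ and $z$ generate $H_T^*(Y)$. Lemma~\ref{values} then shows that $z_q\neq z_{q'}$, and that each irreducible factor of $z_q-z_{q'}$ is a direction in which $q,q'$ are joined in $Y$. Such a direction lies in $U$, and by (1) it does not lie in $\spn\lambda$.

(3) Suppose not. Then $z_q-z_{q'}$ is a non-zero multiple of some $\beta^2$. Two non-proportional forms of rank one have a difference of rank two. Hence $z_q-z_s$ is a non-zero multiple of $\beta^2$ for every $s\neq q$ with $c_s=c_q$.

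Let $\gamma\notin\spn\lambda$ be a weight of $Y$ at $q$. The standard manifold $M_q(\gamma)$ has Euler characteristic at least two, so it contains a fixed point $s\neq q$. The form $\gamma$ divides both $c_q-c_s\in\{0,\pm2\lambda\}$ and $z_q-z_s$. Therefore $c_s=c_q$ and $\gamma\in\spn\beta$.

It follows that $M_q(\beta)$ has codimension two in $Y$. As $\dim Y\geq6$, its inclusion is $3$-connected by Theorem~\ref{conn}(1). So the standard manifold $M_q(\beta)$, of dimension at least four, has a non-zero class of degree two and square zero. This contradicts \eqref{sq}.
\end{proof}

Suppose now that some fixed-point component $N$ of a three-dimensional subtorus is split. Since $\chi(N)>0$, we have $N=M_p(U)$ for a fixed point $p$ and a plane $U$. Choose $c$ and $\lambda$ for $N$ as in Lemma~\ref{split}, and choose $y\in H_T^4(N)$ with non-zero image in $H^4(N)$.

The next lemma extends these classes beyond $N$. Its proof, including the use of the first Pontryagin class, is the argument of Nienhaus and Wulle \cite{NW26}. We repeat it because we need it for the whole torus $T$.

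\begin{lemma}\label{extend}
There is a three-dimensional subspace $U_1\supset U$ such that $P=M_p(U_1)$ properly contains $N$ and has the following properties.
\begin{enumerate}
\item The classes $c$ and $y$ extend to $H_T^*(P)$, and $c^2=\lambda^2$ holds there.
\item If $q\in N^T$ and $r\in P^T\setminus N$ satisfy $c_q=c_r$, then $y_q\neq y_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The action is effective, so the weights at $p$ span the three-dimensional space $R^2/U$. By the Sylvester--Gallai theorem, some plane in $R^2/U$ contains exactly two of the lines spanned by weights. Let $U_1,U_2\subset R^2$ be the preimages of these two lines. Put
\[P=M_p(U_1),\qquad P'=M_p(U_2),\qquad Q=M_p(U_1+U_2),\]
with the numbering chosen so that $\dim P\leq\dim P'$. Then
\[\dim P+\dim P'=\dim Q+\dim N.\]

By Theorem~\ref{conn}(2), the inclusion $P\cap P'\to P$ is $(\dim N)$-connected. So $P\cap P'$ is connected. It is fixed by $T_U$ and contains $N$, so it equals $N$. As $\dim N\geq6$, restriction $H^i_T(P)\to H^i_T(N)$ is an isomorphism for $i\leq5$. This proves (1) and shows that
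\[H_T^4(P)=R^4\oplus R^2c\oplus\Q y.\]

Suppose that (2) fails. Then every class in $H_T^4(P)$ has the same value at $q$ and $r$. Apply this to the first equivariant Pontryagin class of the normal bundle $\nu$ of $P$ in $Q$. Its value at a fixed point is the sum of the squares of the weights of $\nu$.

At $q$ all these weights vanish on the Lie algebra of $T_{U_2}$. By positivity of squares, the same is true at $r$. Hence $M_r(U_2)\subseteq Q$ has dimension at least
\[\operatorname{rk}\nu=\dim Q-\dim P\geq\dim Q-\dim P'.\]
By Frankel's theorem it meets $P'$, and so it equals $P'$. Then $r\in P\cap P'=N$, a contradiction.
\end{proof}

From now on we work inside $P$. Call $q\in P^T$ \emph{marked} if $c$ takes both values $\pm\lambda$ on the fixed points of $M_q(\lambda)$. All points of $N^T$ are marked.

Let $q$ be marked, and let $\gamma\notin\spn\lambda$ be a weight of $P$ at $q$. Then $M_q(\lambda,\gamma)$ has dimension at least four. The restriction of $c$ to it does not lie in $R^2$, so it gives a non-zero ordinary class of square zero. By \eqref{sq}, $M_q(\lambda,\gamma)$ is split, and Lemma~\ref{split} applies to it with our $c$ and $\lambda$. In particular its fixed points are marked and isolated.

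If $q$ is joined to $q'$ in the direction $\gamma$, then $\gamma$ divides $c_q-c_{q'}$ and $y_q-y_{q'}$. Lemma~\ref{split}(2) therefore gives
\begin{equation}\label{edge}
c_q=c_{q'},\qquad y_q-y_{q'}=\gamma\gamma',\qquad\text{where }\gamma'=0\text{ or }\gamma'\in\spn{\lambda,\gamma}\setminus\spn\lambda.
\end{equation}
Modulo $\lambda$, this difference is a multiple of $\gamma^2$, and the multiple is non-zero if $\gamma'\neq0$. We say that $q$ is \emph{twisted in the direction $\gamma$} if, for some such $q'$, the form $y_q-y_{q'}$ has rank two.

\begin{lemma}\label{twist}
Let $q$ be a marked point that is twisted in the direction $\beta$. Suppose that $q$ is joined in $P$ to $r$ in a direction $\gamma\notin\spn{\lambda,\beta}$. Then
\begin{enumerate}
\item $r\notin M_q(\lambda,\beta)$,
\item $y_q-y_r$ has rank at most one, and
\item $r$ is twisted in the direction $\beta$.
\end{enumerate}
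\end{lemma}

\begin{proof}
Let $q'$ be joined to $q$ in the direction $\beta$, with $y_q-y_{q'}$ of rank two. By \eqref{edge} we have $c_q=c_{q'}=c_r$ and
\[y_q-y_{q'}\equiv a\beta^2,\qquad y_q-y_r\equiv b\gamma^2\pmod\lambda,\qquad a\neq0.\]
Since $y_q\neq y_{q'}$, the second case of Lemma~\ref{split}(2) holds for $y$ on $M_q(\lambda,\beta)$. If $r$ lay in this manifold, then $y_q-y_r$ would be a non-zero multiple of $\beta^2$ modulo $\lambda$. This proves (1). In particular $r\neq q'$.

Put $W=\spn{\beta,\gamma}$ and $Y=M_q(W)$, and note that $\lambda\notin W$. Suppose that $Y$ is standard. By Lemma~\ref{standard}(1), the points $q'$ and $r$ are joined in a direction $\delta\in W$, and $\delta\notin\spn\beta$ by (1). By \eqref{edge}, the form $b\gamma^2-a\beta^2$ is a multiple of $\delta^2$. But this form either has rank two or is a non-zero multiple of $\beta^2$. Hence $Y$ is split.

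Choose $c'$ and $\lambda'$ for $Y$ as in Lemma~\ref{split}. We record two facts about distinct points $s,s'\in Y^T$.
\begin{itemize}
\item If $c'_s=c'_{s'}$, then $y_s-y_{s'}\in\Sym^2W$. This is Lemma~\ref{split}(2) for $Y$.
\item If $s$ is marked and joined to $s'$ in a direction $\delta\in W$, then $y_s-y_{s'}$ lies in $\Sym^2W$ exactly when it has rank at most one. This follows from \eqref{edge}, since $W\cap\spn{\lambda,\delta}=\spn\delta$.
\end{itemize}
Thus $y_q-y_{q'}\notin\Sym^2W$, and so $c'_q\neq c'_{q'}$. As $\beta$ divides $c'_q-c'_{q'}=\pm2\lambda'$, we get $\spn{\lambda'}=\spn\beta$. As $\gamma$ divides $c'_q-c'_r$, we get $c'_q=c'_r$. The two facts now give (2).

Let $r'$ be the second fixed point of the two-sphere $M_r(\beta)$. Then $c'_{r'}=-c'_r=c'_{q'}$. In the sum
\[y_r-y_{r'}=(y_r-y_q)+(y_q-y_{q'})+(y_{q'}-y_{r'}),\]
the outer terms lie in $\Sym^2W$ and the middle term does not. Hence $y_r-y_{r'}$ has rank two, which proves (3).
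\end{proof}

\begin{proof}[\textsc{Proof of Theorem~\ref{C}}]
Assume that $N$ is split, as above. It has $\chi(N)\geq4$ fixed points, so $c$ takes the same value at two of them. By parts (2) and (3) of Lemma~\ref{split}, some $q\in N^T$ is twisted in a direction $\beta\in U$. Then $N=M_q(\lambda,\beta)$.

Since $P\neq N$, there is a weight $\gamma\notin U$ of $P$ at $q$. The standard manifold $M_q(\gamma)$ contains a fixed point $r\neq q$, and $c_r=c_q$ by \eqref{edge}. By Lemma~\ref{twist}, we have $r\notin N$, and both $q$ and $r$ are twisted in the direction $\beta$.

Lemma~\ref{extend}(2) gives $y_q\neq y_r$. So Lemma~\ref{split}(3) applies to $y$ on $M_q(\lambda,\gamma)$. It shows that one of $q,r$ is also twisted in a direction $\delta\in\spn{\lambda,\gamma}\setminus\spn\lambda$. Since $\delta\notin\spn{\lambda,\beta}$, this contradicts Lemma~\ref{twist}(2).

Hence no fixed-point component of a three-dimensional subtorus is split, and all are standard by Theorem~\ref{fix}(2). The last assertion follows from Theorem~\ref{rec}.
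\end{proof}

\section{Proof of Theorem~\ref{D}}\label{sec:D}

We study the complex $(R\otimes V,D_1)$ of Section~\ref{sec:prel} for $X=M$. The method is close in spirit to Allday's treatment of the Borel and Golber formulas \cite{All78,AP93}. Ellipticity first reduces the complex to a single matrix.

\begin{lemma}\label{even}
If $M$ is simply-connected and rationally elliptic, then $D_1(V^\even)=0$.
\end{lemma}

\begin{proof}
Choose homogeneous bases $x_1,\dots,x_l$ of $V^\even$ and $y_0,\dots,y_k$ of $V^\odd$. Let $J\subset A$ be the ideal generated by all elements of odd degree. Then
\[S=A/J=R[x_1,\dots,x_l].\]
Let $g_j\in S$ be the image of $Dy_j$, and put $G=(g_0,\dots,g_k)$. Since $D$ preserves $I$, the ideal $G$ lies in the prime ideal $\mathfrak q=(x_1,\dots,x_l)$.

The pure algebra associated with the minimal model of $M$ has finite-dimensional cohomology \cite[Proposition~32.4]{FHT01}. Therefore $S/(G+R^+S)$ is finite-dimensional, and $S/G$ is a finitely generated $R$-module. Its Krull dimension is thus at most that of $R=S/\mathfrak q$. It follows that $\mathfrak q$ is a minimal prime over $G$.

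Fix $i$, and let $\partial=\partial/\partial y_i$. Then $\theta=D\partial+\partial D$ is a derivation of $A$ of even degree that commutes with $D$. It preserves $J$, so it induces a derivation $\bar\theta$ of $S$. For every $a\in A$ of odd degree, the image of $Da$ in $S$ lies in $G$. Applying this to $\theta Dy_j=D\theta y_j$ gives $\bar\theta(G)\subseteq G$.

By minimality of $\mathfrak q$, for each $j$ there are $s\notin\mathfrak q$ and $N\geq1$ with $sx_j^N\in G$. Hence $\bar\theta^N(sx_j^N)\in G\subseteq\mathfrak q$. On the other hand,
\[\bar\theta^N(sx_j^N)\equiv N!\,s\,(\bar\theta x_j)^N\pmod{\mathfrak q}.\]
So $\bar\theta x_j\in\mathfrak q$. But $\theta x_j=\partial Dx_j$, so the image of $\bar\theta x_j$ in $S/\mathfrak q=R$ is the coefficient of $y_i$ in $D_1x_j$. All these coefficients therefore vanish.
\end{proof}

\begin{proof}[\textsc{Proof of Theorem~\ref{D}}]
By Lemma~\ref{even}, the odd and even parts of $\Pi(M,p)$ are the kernel and the cokernel of
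\[\varphi=D_1\colon R\otimes V^\odd\longrightarrow R\otimes V^\even.\]
Let $\fp$ be a homogeneous prime of height at most two. Then $U=\fp\cap R^2$ has dimension at most two, so $M_p(U)$ is an odd-dimensional rational cohomology sphere. By Theorem~\ref{allday}, the localization $\varphi_\fp$ is surjective and its kernel has rank one.

Taking $\fp=0$, we see that $\varphi$ is given by an $l\times(l+1)$ matrix, where $l=\dim V^\even$. Suppose that $l\geq1$. The entries of the matrix lie in $R^+$, so its maximal minors generate a proper homogeneous ideal. A minimal prime $\fp$ over this ideal is homogeneous. By Macaulay's bound for determinantal ideals (see \cite{EN62}), it has height at most $(l+1)-l+1=2$. Since $\fp$ contains all maximal minors, $\varphi_\fp$ is not surjective. This is a contradiction.

Hence $l=0$, and the minimal model of $M$ has a single generator, of odd degree.
\end{proof}

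\begin{rem}
Codimension one would not suffice in Theorem~\ref{D}. Consider the Berger space $B^{13}=\mathbf{SU}(5)/\mathbf{Sp}(2)\cdot\s^1$ with a maximal torus of the isotropy group. At the base point there are six non-zero weights, and they are pairwise independent. So the components for subtori of codimension at most one are a circle and positively curved three-manifolds.
\end{rem}

\section{Proof of Theorem~\ref{A} and of Corollary~\ref{B}}\label{sec:A}

\begin{proof}[\textsc{Proof of Theorem~\ref{A}}]
Let $n$ be even. The components of $M^T$ are standard and even-dimensional, so $\chi(M)=\chi(M^T)>0$. Ellipticity then gives $H^\odd(M)=0$ \cite[Proposition~32.10]{FHT01}. By Theorem~\ref{C}, $M$ is standard.

Let $n$ be odd. A subtorus of codimension at most two has dimension at least three. Its fixed-point components have odd dimension, so they are rational cohomology spheres by Theorem~\ref{fix}. By Theorem~\ref{D}, $M$ is a rational sphere.

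In both cases the cohomology algebra has one generator, so it determines the rational homotopy type. The last statement follows from the theorems of Berger and Sugahara recalled in Section~\ref{sec:prel}.
\end{proof}

\begin{proof}[\textsc{Proof of Corollary~\ref{B}}]
By Theorem~\ref{A}, the algebra $H^*(M)$ is singly generated. For such manifolds, (1) is the first case of \cite[Theorem~A]{AK15}.

For (2), write $H^*(M)=\Q[x]/(x^{k+1})$. A derivation of negative degree sends $x$ to a constant $a$. Applying it to $x^{k+1}=0$ gives $(k+1)ax^k=0$, so $a=0$. By Meier's criterion \cite{Mei82}, the absence of such derivations is equivalent to the Halperin conjecture for $M$. The values of $\chi(M)$ are read off from Theorem~\ref{A}.
\end{proof}

\section{Proof of Theorem~\ref{E}}\label{sec:E}

Let a torus $T$ of dimension $d\geq\log_2n+2$ act effectively and isometrically on $M^n$. There is a fixed point, so $d\leq n/2$. This forces $n>4$ and $d\geq5$. The use of involutions to bring two fixed points into one submanifold goes back to \cite{Wil03,AK14}.

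\begin{lemma}\label{joined}
Any two fixed points $p,q$ in different components of $M^T$ are joined.
\end{lemma}

\begin{proof}
Among the fixed-point components of closed subgroups of $T$ that contain both $p$ and $q$, choose one of least dimension and call it $Z$. Let $H$ be the kernel of the action on $Z$, and put $\rho=\dim T/H$. Let $\Gamma\cong\Z_2^\rho$ be the two-torsion subgroup of $T/H$.

For $1\neq\iota\in\Gamma$, the components $Z_p^\iota$ and $Z_q^\iota$ of $Z^\iota$ through $p$ and $q$ are disjoint, by minimality. All dimensions involved are even, so Frankel's theorem gives
\[\dim Z_p^\iota+\dim Z_q^\iota\leq\dim Z-2.\]
The character $\psi$ of the real $\Gamma$-representation $T_pZ\oplus T_qZ$ therefore satisfies $\psi(\iota)\leq-4$ for all $\iota\neq1$.

Let $m_v$ denote the multiplicity of $v\colon\Gamma\to\{\pm1\}$ in this representation. For $v\neq1$ we obtain
\[m_v\geq m_v-m_1=2^{-\rho}\sum_{v(\iota)=-1}(-2)\psi(\iota)\geq4.\]
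Summing over $v\neq1$ gives $4(2^\rho-1)\leq2\dim Z\leq2n$. Hence $2^\rho\leq n/2+1<n\leq2^{d-2}$, and so $\dim H=d-\rho\geq3$.

Thus $Z$ lies in a fixed-point component of a three-dimensional subtorus. This component is standard by Theorem~\ref{C}, and Lemma~\ref{standard}(1) applies to it.
\end{proof}

\begin{proof}[\textsc{Proof of Theorem~\ref{E}}]
Let $F$ be a component of $M^T$ and let $p\in F$. Let $E_1,\dots,E_k$ be the manifolds $M_p(\gamma)$, one for each line spanned by a non-zero weight $\gamma$ at $p$. Then
\[\sum_i(\dim E_i-\dim F)=n-\dim F.\]
The $E_i$ and all components of $M^T$ are standard by Theorem~\ref{fix}(1). In particular they have positive Euler characteristic, and $\chi(M)\geq\chi(E_1)\geq2$.

By Lemma~\ref{joined}, every component of $M^T$ lies in some $E_i$. With Lemma~\ref{standard}(2) we conclude that
\[\chi(M)\leq\chi(F)+\sum_i\bigl(\chi(E_i)-\chi(F)\bigr)\leq\frac{\dim F}2+1+\frac{n-\dim F}2=\frac n2+1.\qedhere\]
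\end{proof}

\section{On symmetry rank five in odd dimensions}\label{sec:rest}

By Theorem~\ref{A} and the example $B^{13}$, the least symmetry rank that forces an odd-dimensional rationally elliptic manifold of positive curvature to be a rational sphere is five or six. We have not been able to decide between the two.

\begin{ques}
Is every simply-connected, odd-dimensional, rationally elliptic manifold of positive curvature and symmetry rank five a rational sphere?
\end{ques}

A counterexample would carry an action of $T^4$ with a fixed point, and its isotropy representation would have to be special. The passage to a finite subgroup in the following proof is a reduction from \cite{KWW21}.

\begin{prop}
Let $T^4$ act effectively and isometrically, with a fixed point $p$, on a simply-connected, odd-dimensional, rationally elliptic manifold $M$ of positive curvature. If $M$ is not a rational sphere, then there is a two-dimensional subtorus $K$ such that the convex hull of the weights of $K$ at $p$, taken with both signs, is a hexagon with vertices $\pm v,\pm w,\pm(v+w)$.
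\end{prop}

\begin{proof}
By Theorem~\ref{D} there is a subtorus $K$ of dimension at least two whose fixed-point component $N$ through $p$ is not a rational cohomology sphere. By Theorem~\ref{fix}, $\dim K=2$.

Choose weights $v,w$ of $K$ with $|\det(v,w)|$ maximal. Every weight $av+bw$ then has $|a|,|b|\leq1$. The group $G=\ker v\cap\ker w\subset K$ is finite. The component of $M^G$ through $p$ has odd dimension, so it is orientable by Synge's theorem. The torus $K/G$ acts effectively on it, with $N$ as a fixed-point component. The weights there are those in $\Z v+\Z w$.

By Theorem~\ref{fix}(2), these weights do not lie on two lines. So, after changing the sign of $w$ if necessary, $v+w$ is a weight. Maximality of the determinant now also gives $|a-b|\leq1$ for every weight $av+bw$. The three inequalities define the stated hexagon.
\end{proof}

\begin{thebibliography}{KWW21}

\bibitem[All78]{All78} C.~Allday, \emph{On the rational homotopy of fixed point sets of torus actions}, Topology \textbf{17} (1978), 95--100.

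\bibitem[AP93]{AP93} C.~Allday and V.~Puppe, \emph{Cohomological methods in transformation groups}, Cambridge Studies in Advanced Mathematics 32, Cambridge University Press, 1993.

\bibitem[AK14]{AK14} M.~Amann and L.~Kennard, \emph{Topological properties of positively curved manifolds with symmetry}, Geom. Funct. Anal. \textbf{24} (2014), 1377--1405.

\bibitem[AK15]{AK15} M.~Amann and L.~Kennard, \emph{Positive curvature and rational ellipticity}, Algebr. Geom. Topol. \textbf{15} (2015), 2269--2301; arXiv:1403.1440.

\bibitem[CGS26]{CGS26} L.~F. Cavenaghi, B.~Georgiev and L.~D. Speran\c{c}a, \emph{Positively curved submersion metrics on $S^2\times S^2$ through Cheeger deformations}, arXiv:2612.00352.

\bibitem[CS74]{CS74} T.~Chang and T.~Skjelbred, \emph{The topological Schur lemma and related results}, Ann. of Math. \textbf{100} (1974), 307--321.

\bibitem[EN62]{EN62} J.~A. Eagon and D.~G. Northcott, \emph{Ideals defined by matrices and a certain complex associated with them}, Proc. Roy. Soc. London Ser. A \textbf{269} (1962), 188--204.

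\bibitem[FHT01]{FHT01} Y.~F\'elix, S.~Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem[Fra61]{Fra61} T.~Frankel, \emph{Manifolds with positive curvature}, Pacific J. Math. \textbf{11} (1961), 165--174.

\bibitem[GFL26]{GFL26} S.~Guo, E.~X. Fang and J.~Lu, \emph{A metric with positive sectional curvature on $S^3\times S^3$}, arXiv:2609.11980.

\bibitem[Hin97]{Hin97} V.~Hinich, \emph{Homological algebra of homotopy algebras}, Comm. Algebra \textbf{25} (1997), 3291--3323.

\bibitem[KWW21]{KWW21} L.~Kennard, M.~Wiemeler and B.~Wilking, \emph{Splitting of torus representations and applications in the Grove symmetry program}, arXiv:2106.14723.

\bibitem[LP26]{LP26} X.~Li and P.~Petersen, \emph{Positive sectional curvature on $S^7\times S^7$ and Riemannian submersions onto a factor}, arXiv:2612.08416.

\bibitem[Mei82]{Mei82} W.~Meier, \emph{Rational universal fibrations and flag manifolds}, Math. Ann. \textbf{258} (1982), 329--340.

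\bibitem[Nie22]{Nie22} J.~Nienhaus, \emph{An improved four-periodicity theorem and a conjecture of Hopf with symmetry}, arXiv:2211.13151.

\bibitem[NW26]{NW26} J.~Nienhaus and D.~Wulle, \emph{The Hopf conjecture with $T^3$-symmetry}, arXiv:2610.22173.

\bibitem[Wil03]{Wil03} B.~Wilking, \emph{Torus actions on manifolds of positive sectional curvature}, Acta Math. \textbf{191} (2003), 259--297.

\end{thebibliography}

\end{document}
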